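# Myopic Sensing Is Not Throughput-Optimal for Four or More Negatively Correlated Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a user who senses one of $N$ independent and identical two-state Markov channels in each slot, and earns one unit if that channel is good. The myopic policy senses the channel most likely to be good. It is known to be optimal for positively correlated channels and for $N\le3$. It has been conjectured to remain optimal over an infinite horizon for negatively correlated channels with $N\ge4$. We disprove this conjecture for every $N\ge4$. When all channels alternate in phase, sensing becomes an age-of-information scheduling problem, which we solve exactly. For symmetric channels that repeat their state with probability $\epsilon$, the resulting policy gains $(N-2)(N-3)2^{-N-1}\epsilon+O(\epsilon^2)$ in throughput over the myopic policy. We then show that the failure is uniform in $N$. There is an absolute constant $\delta_0>0$ such that, whenever $p_{01}-p_{11}\ge1-\delta_0$, the myopic policy falls short of the optimal throughput by an amount that stays bounded away from zero over all $N\ge4$.

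## I. Introduction

Opportunistic access to Markovian channels is one of the most studied restless bandit problems. It arises in cognitive radio, in transmission over fading channels, and in jamming. A user sees only the channel it selects, so each decision both earns a reward and refreshes its information.

For identical channels, the standard solution is the myopic policy. Zhao, Krishnamachari, and Liu [2] described its structure and conjectured that it is optimal for every number $N$ of channels. Ahmad et al. [3] proved this for positive correlation, and for negative correlation with $N\le3$. They also gave a finite-horizon counterexample with $N=4$. That example uses a chosen initial belief and a short horizon, so it does not determine the long-run throughput. Optimality over an infinite horizon for $N>3$ negatively correlated channels was left as a conjecture, which is stated explicitly in [4].

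In this paper, we settle this conjecture. One of our results parallels an idea of Bedewy, Sun, Kompella, and Shroff [1]: a greedy rule may serve sources in the right *order* and still act at the wrong *times*, and the two questions can be separated by comparing sorted age vectors. Here, the myopic policy searches channels in the right order, but it uses only every other slot for the search. Our contributions are as follows:

- We show that searching among channels that alternate in phase is an age-penalty scheduling problem with a separation principle. An optimal schedule switches between the oldest and the second oldest channel (Proposition 2).
- We turn this schedule into a low-complexity policy and compute its gain over the myopic policy to first order (Theorem 3). This disproves the conjecture for each $N\ge4$. The first-order gain vanishes exactly for $N=2,3$.
- We prove that the conjecture fails on a parameter region that does not depend on $N$, with a loss that does not vanish as $N$ grows (Theorem 7). The proof uses a bound on the relative value function that is uniform in $N$ (Lemma 1), and an identity showing that one of two fixed exchanges must improve the myopic order (Proposition 6).
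- We show that the myopic policy is optimal for all $N$ when $0<p_{01}-p_{11}\le0.569$ (Proposition 9). Hence, some restriction to strong correlation is necessary.

## II. Related Works

The closest studies are [2] and [3]. We use the list description of the myopic policy from [2], and the multi-affine value function and exchange identity from [3]. The finite-horizon example in [3] has all beliefs close to one, and the same configuration drives our argument for bounded $N$. Our argument for large $N$ uses a different mechanism.

Later work mainly found sufficient conditions for myopic optimality, including conditions for negative correlation [5] and for multi-state channels [6]. Whittle's index for this model was derived in [7]. Counterexamples with a two-slot horizon were given in [8] for users that sense several channels at once. To our knowledge, no earlier result shows a throughput loss for the single-channel myopic policy on identical channels.

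Another line of research concerns age of information. The Maximum Age First (MAF) scheduler was shown to be optimal for every fixed sampler in [1], using a sample-path technique from [9]. We adapt that comparison in Proposition 2. The drift and regeneration method behind Lemma 1 is standard [10]; the work lies in making its constants independent of $N$.

## III. Model and Formulation

### A. Notations

We write $O_k(\cdot)$ when the implied constant may depend on $k$. Constants in $O(\cdot)$ are absolute unless stated otherwise. A function is *multi-affine* if it is affine in each coordinate.

### B. System Model

There are $N\ge4$ independent channels. Each is a stationary Markov chain on $\{0,1\}$, where $1$ is good and $0$ is bad. Let $\alpha=p_{01}$ and $\beta=p_{11}$, and assume $0<\beta<\alpha<1$. Define
$$r=\alpha-\beta,\qquad \delta=1-r=\beta+(1-\alpha),\qquad \pi=\frac{\alpha}{1+r}.$$
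Thus, $\pi$ is the stationary probability of the good state, and $|\pi-1/2|\le\delta$. When $\delta$ is small, a channel nearly always changes state from one slot to the next.

The *belief* of a channel is its conditional probability of being good. Given the observations, the channels are independent. The next belief of the sensed channel is $\beta$ after a good observation and $\alpha$ after a bad one. Every other belief $\omega$ becomes $\tau\omega=\alpha-r\omega$.

### C. Sensing Policies

A policy chooses one channel per slot from past observations. The myopic policy chooses a largest belief. Channels with equal beliefs are interchangeable, so tie-breaking does not affect its reward.

**Definition 1** (List rule [2]). *Keep the channels in a list and sense the first. After a good observation, reverse the list. After a bad observation, keep the first channel in place and reverse the others.*

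Since $\tau$ is decreasing with range $[\beta,\alpha]$, this rule keeps a sorted list in decreasing order of belief. It therefore implements the myopic policy. We also apply it to unsorted lists. Note that a bad observation followed by a good one *rotates* the list: the first channel moves to the end.

### D. Optimization Problem

The throughput of a policy is the lower limit of its expected average reward. Let $T_N^*$ be the supremum over all policies, and let $T_N^{\rm M}$ be the myopic throughput. The conjecture asserts that
$$T_N^{\rm M}=T_N^*.$$

A slot incurs one unit of *regret* if the sensed channel is bad while another channel is good. The expected reward and regret of a slot add up to $1-(1-\pi)^N$ under every policy. Hence, we may minimize average regret instead.

## IV. An Age-Based Sensing Policy

### A. Relative Regret Function

Under the list rule, the channel states in list order form an irreducible finite Markov chain. Let $g$ be its average regret, and let $h$ solve its Poisson equation. Extend $h$ multi-affinely to $[0,1]^N$. Then, for every list of beliefs $\omega$,
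$$h(\omega)+g=c(\omega)+\omega_1h(\tau\omega_N,\dots,\tau\omega_2,\beta)+(1-\omega_1)h(\alpha,\tau\omega_N,\dots,\tau\omega_2),\tag{1}$$
where $c(\omega)=1-\prod_i(1-\omega_i)-\omega_1$ is the expected regret. We normalize $h(1,\pi,\dots,\pi,0)=0$.

**Lemma 1.** *There are absolute constants $C,\delta_1>0$ such that, for all $N$ and $\delta\le\delta_1$, we have $g\le C\delta$. Moreover, $|h(\omega)|\le C(1+k)$ whenever at most $k$ entries of $\omega$ differ from $\pi$.*

*Proof.* We represent beliefs by words in which information is erased at random. This chain regenerates on the time scale $1/\delta$ for every $N$. For details, see Appendix A. ∎

A *word* is a list in $\{0,1,*\}^N$, where $*$ stands for $\pi$. The entries $0$ and $1$ are called *known*. For a word $s$ with $s_1$ known, let $s^+$ be obtained by applying the list rule and complementing all known entries. If $s$ has at most $k$ known entries, then (1) and Lemma 1 give
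$$h(s)=c(s)+h(s^+)+O_k(\delta).\tag{2}$$

### B. Optimal Scanning Schedule

In this subsection and the next, let $\beta=1-\alpha=\epsilon$. A channel *slips* when it repeats its state, which happens independently with probability $\epsilon$ per slot.

Suppose that all channels are in the same state. Until a slip occurs, *dark* slots, in which all channels are bad, alternate with *bright* slots, in which all are good. A channel that slips becomes good in dark slots. Its slip causes one unit of regret in each dark slot before it is next sensed, and one more unit if it is then sensed in a bright slot.

Let the *age* $a_i(t)\ge1$ be the number of slots since channel $i$ was last sensed. It counts the slots in which an undetected slip could have occurred. If channel $i_t$ is sensed in slot $t$, we therefore charge the penalty
$$\sum_{i\ne i_t}a_i(t)\ \text{ in a dark slot},\qquad a_{i_t}(t)\ \text{ in a bright slot}.\tag{3}$$

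Rank the channels from youngest (rank $1$) to oldest (rank $N$). *Schedule $j$* senses the oldest channel in dark slots and the channel of rank $j$ in bright slots. Let $P_j$ be its average penalty. The myopic policy follows schedule $1$.

**Proposition 2.** *The following assertions hold.*

(i) *For any fixed sequence of ranks in the bright slots, MAF in the dark slots minimizes the penalty in every slot.*

(ii) *Schedule $N-1$ minimizes the long-run average penalty among all schedules, and*
$$P_{N-1}=\frac{(N-1)(N+2)}4,\qquad P_1=\frac{(N-1)^2+1}2.$$

*Proof.* Part (i) is a sorted-age comparison as in [1], and it leaves only the bright slots to be designed. Part (ii) follows from the convexity of the penalty accumulated between two sensings. For details, see Appendix B. ∎

### C. Throughput Gain

**Definition 2** (Scanning policy). *Follow the myopic policy until its last $2N$ observations, all made since the previous scan, are $(\text{bad},\text{good})$ repeated $N$ times. Then start a scan: label the slots dark and bright alternately, beginning with dark, and follow schedule $N-1$. End the scan at the first good observation in a dark slot or bad observation in a bright slot. Sort the list by belief and resume the myopic policy.*

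**Theorem 3.** *Fix $N\ge4$ and let $p_{11}=p_{00}=\epsilon$. The throughput of the scanning policy is*
$$T_N^{\rm M}+\frac{(N-2)(N-3)}{2^{N+1}}\,\epsilon+O_N(\epsilon^2).$$

*Proof.* Scans occur at rate about $N2^{1-N}\epsilon$, and each saves about $(P_1-P_{N-1})/N$ units of regret. For details, see Appendix C. ∎

## V. Suboptimality Uniform in the Number of Channels

The gain in Theorem 3 is exponentially small in $N$, so one might hope that the conjecture holds for large networks. We now show that it does not. The parameters $\alpha$ and $\beta$ are again general.

### A. Exchanges in the List

For a list $z$ of $N-2$ beliefs, insert $(0,1)$ or $(1,0)$ at positions $j,j+1$, and define
$$\kappa_j(z)=h(\dots,0,1,\dots)-h(\dots,1,0,\dots).$$
Multi-affinity gives the exchange identity of [3]:
$$h(\dots,y,x,\dots)-h(\dots,x,y,\dots)=(x-y)\,\kappa_j(z).\tag{4}$$
For $3\le k\le N$, define
$$\omega^{(k)}=(\alpha,\tau\beta,\tau^3\beta,\dots,\tau^{2k-3}\beta,\pi,\dots,\pi).$$
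Its first $k$ entries are $1-O_k(\delta)$, and its first two entries differ by $r\beta$.

**Lemma 4.** *Let $\delta\le\delta_1$. Suppose that some permutation of $\omega^{(k)}$ lowers $h$ by at least $\zeta>0$. Then $T_N^*-T_N^{\rm M}$ is at least a positive number that depends only on $\alpha,\beta,k,\zeta$.*

*Proof.* A fixed pattern of observations brings the list close to $\omega^{(k)}$ from any history. For details, see Appendix D. ∎

### B. A Bounded Number of Channels

**Proposition 5.** *Fix $N\ge4$. For sufficiently small $\delta$, exchanging the first two entries of $\omega^{(N)}$ lowers $h$ by at least $r\beta/2$.*

*Proof.* Up to errors $O_N(\delta)$, equation (2) gives
$$h(0,1,1,\dots,1)=1+h(1,0,\dots,0),$$
$$h(1,0,1,\dots,1)=h(0,\dots,0,1,0)=N-2+h(1,0,\dots,0).$$
The last equality uses $N-2$ rotations, each with regret one. Thus, $\kappa_1(1,\dots,1)=3-N+O_N(\delta)$. By Lemma 1, the same estimate holds at the last $N-2$ entries of $\omega^{(N)}$. Now apply (4). ∎

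### C. A Large Number of Channels

**Proposition 6.** *There are absolute constants $N_0$ and $\delta_2>0$ with the following property. If $N\ge N_0$ and $\delta\le\delta_2$, then exchanging either entries $1,2$ or entries $3,4$ of $\omega^{(3)}$ lowers $h$ by at least $r\beta/64$.*

*Proof.* Up to small errors, the two exchanges change $h$ by $-r\beta(\eta+\theta)$ and by $\theta$, where $\eta$ and $\theta$ are differences of values of $h$. Five instances of (1) combine to give $38\eta-10\theta\approx3$. Hence, the two changes cannot both be nonnegative. For details, see Appendix E. ∎

Together, these results give our main theorem.

**Theorem 7.** *There is an absolute constant $\delta_0>0$ such that, whenever $0<p_{11}<p_{01}<1$ and $p_{01}-p_{11}\ge1-\delta_0$,*
$$\inf_{N\ge4}\,\bigl(T_N^*-T_N^{\rm M}\bigr)>0.$$

*Proof.* Choose $\delta_0\le\min\{\delta_1,\delta_2\}$ so that Proposition 5 applies to all $4\le N<N_0$. Apply Lemma 4 with $k=N$ for these values of $N$, and with $k=3$ for $N\ge N_0$. ∎

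**Corollary 8.** *Under the conditions of Theorem 7, fix $N\ge4$. For every discount factor sufficiently close to one, the myopic policy is not optimal for the infinite-horizon discounted reward from the stationary initial belief.*

*Proof.* As the discount factor tends to one, the normalized discounted myopic reward tends to $T_N^{\rm M}$. For any other policy, its lower limit is at least that policy's throughput. ∎

### D. The Case of Weak Correlation

The same exchange coefficients give a sufficient condition of the type studied in [5]. We include it to delimit Theorem 7, and do not claim that it is the weakest such condition.

**Proposition 9.** *If $r+r^2+r^4\le1$, in particular if $r\le0.569$, then the myopic policy is optimal for every $N$, initial belief, horizon, and discount factor. In particular, $T_N^{\rm M}=T_N^*$.*

*Proof.* See Appendix F. ∎

## VI. Conclusion

We showed that myopic sensing of negatively correlated channels is not throughput-optimal for any $N\ge4$ once the correlation is strong enough. The required strength does not depend on $N$, and the loss does not disappear in large networks. With [3], this shows that $N\le3$ is exactly the range in which the myopic policy is throughput-optimal for all channel parameters. We have not computed $\delta_0$ or located the exact boundary between Theorem 7 and Proposition 9. We also do not claim that the scanning policy is globally optimal.

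## Appendix A: Proof of Lemma 1

Take $\delta$ small enough that $1/3\le\pi\le2/3$. The absolute constant $C$ may change from line to line. Put
$$e_1=\frac{\beta}{\pi},\qquad e_0=\frac{1-\alpha}{1-\pi}.$$
Then $\delta\le e_0+e_1\le3\delta$ and $(1-e_0)(1-e_1)=r^2$.

Define a Markov chain on words, one step of which has three parts.

1. If the first entry is $*$, *reveal* it as $1$ with probability $\pi$ and as $0$ otherwise. The first entry is now the observation.
2. Reorder the word by the list rule.
3. Independently, *erase* each known entry $x$ to $*$ with probability $e_x$, and otherwise complement it.

In part 3, an entry $x$ has new mean $\tau x$. Hence, (1) is the Poisson equation of this chain with cost $c$. A known entry survives two consecutive steps with probability $r^2$.

Let $k(s)$ count the known entries. Call $s$ *locked* if $s_1=1$ and $s_N=0$, and put $s^\circ=(1,*,\dots,*,0)$.

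**Step 1: Regret of one stretch.** A step is *disturbed* if it erases the entry placed first or last by the reordering. This has conditional probability at most $6\delta$. Cut time into *stretches* after each disturbed step.

Within a stretch, a bad observation is followed by a good one. Two consecutive good observations produce a locked word, and the word then stays locked. Thus, a stretch consists of at most one good observation, then some rotations, then only good observations. It may end at any point of this pattern.

Let $S$ be the number of reveals in a stretch that starts with $k$ known entries. Except in the first slot, each reveal follows a good observation. With probability at least $1/3$ it is good, and is then the last reveal of the stretch. Hence, $\mathbb P(S>i+1)\le(2/3)^i$. At most $k+S$ entries are known at any time in the stretch.

Call a slot *costly* if its observation is bad and some other entry is nonzero. The cost $c$ is at most the conditional probability of this event. After a costly slot, at most $k+S$ rotations bring the first nonzero entry to the front, where it is $1$ or $*$. So within $2(k+S)$ slots there is a reveal, a second consecutive good observation, or the end of the stretch. The stretch therefore has at most $(S+1)(k+S+1)$ costly slots, and its expected regret is at most $C(1+k)$.

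**Step 2: Drift over a window.** Let $n=8\lceil1/(4\delta)\rceil$. A window of $n$ steps meets at most $1+6\delta n\le C$ stretches in expectation. Its expected number of reveals is therefore bounded. Start from $s$, and write $s(t)$ for the word at time $t$. Then $\mathbb E\,k(s(t))\le k(s)+C$ for $t\le n$. Since $r^n\le1/2$,
$$\mathbb E\,k(s(n))\le k(s)/2+C_1\tag{5}$$
for an absolute constant $C_1$. Each step starts a new stretch with conditional probability at most $6\delta$, so Step 1 gives
$$\mathbb E\sum_{t<n}c(s(t))\le C(1+k(s)).\tag{6}$$

**Step 3: Regeneration.** Put $K=\lceil4C_1+1\rceil$. We claim that, for small $\delta$, there is an absolute $p>0$ such that
$$k(s)\le K\quad\Longrightarrow\quad\mathbb P(s(n)=s^\circ)\ge p.\tag{7}$$

If $s$ contains no $*$, an erasure occurs by time $n/4$ with probability at least $1-e^{-1/2}$. We may thus start, no later than time $n/4$, from a word with a $*$ and at most $K$ known entries.

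Next, we prescribe that no erasure occurs until the word is locked, and we prescribe at most two reveals:

- If the first entry is $*$ and all others are $0$, reveal it as $1$. The next word is locked.
- Otherwise, if the first entry is $*$, reveal it as $0$. A word starting with $0$ now has a nonzero entry. Rotate until the first such entry reaches the front, and reveal it as $1$ if necessary. The word is locked at most one step later.
- If the first entry is $1$, take one step. The new word ends in $0$ and contains a $*$. It is either locked or covered by the cases above.

This takes at most $2K+4\le n/4$ steps and leaves at most $K+2$ known entries. Its probability is at least $1/18$ for small $\delta$.

Finally, require that the two end entries survive until time $n$, and that all other known entries are erased by then. At least $n/2$ steps remain, so this has probability at least $r^{2n}(1-r^{n/2})^K\ge e^{-5}(1-e^{-1})^K$. This proves (7).

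**Step 4: Conclusion.** Put $L=(C_1+1)/p$. Define $U(s)=k(s)+L$ for $s\ne s^\circ$, and $U(s^\circ)=0$. By (5) and (7), for every $s$,
$$\mathbb E\,U(s(n))\le k(s)+L-\tfrac14(1+k(s)).$$
Let $J\ge1$ be the first index with $s(Jn)=s^\circ$. Summing the last inequality gives
$$\mathbb E\sum_{i<J}\bigl(1+k(s(in))\bigr)\le4(k(s)+L).$$
With (6), both $\mathbb EJ$ and the expected regret before time $Jn$ are at most $C(1+k(s))$. Optional stopping in (1) gives
$$h(s)=\mathbb E\sum_{t<Jn}\bigl(c(s(t))-g\bigr).$$
Taking $s=s^\circ$ shows that $gn\le C$. The bound on $|h(s)|$ follows. A list with at most $k$ entries different from $\pi$ is a mixture of words with at most $k$ known entries, which completes the proof. ∎

## Appendix B: Proof of Proposition 2

**Part (i).** Compare MAF with any other dark-slot rule, using the same initial ages and bright-slot ranks. Suppose that the sorted age vector under MAF is componentwise no larger.

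In a dark slot, MAF removes its largest age. Its remaining sorted ages are no larger than those left by any removal in the other system. In a bright slot, both systems remove the same rank, and the removed age is no larger under MAF. In both cases, the penalty (3) is no larger under MAF. Adding one to the remaining ages and inserting the age $1$ preserves the comparison, so induction applies.

**Part (ii).** Assign the penalties of each channel to the gaps between its successive sensings. A gap of length $\ell$ ending in a dark or a bright slot costs, respectively,
$$d(\ell)=\left\lfloor\frac{(\ell-1)^2}4\right\rfloor,\qquad b(\ell)=\left\lfloor\frac{\ell^2}4\right\rfloor+\ell.$$

Under schedule $j$, a channel has rank $j$ exactly $j$ slots after it is sensed. If that slot is bright, it is sensed again. Otherwise, it advances one rank per dark slot and is sensed $2(N-j)$ slots later. Hence,
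$$P_j=\tfrac12\bigl(d(2N-j)+b(j)\bigr),$$
which gives the two stated values.

For the lower bound, note that
$$d(\ell+1)-d(\ell)=\lfloor\ell/2\rfloor,\qquad b(\ell+1)-b(\ell)=\lceil\ell/2\rceil+1.$$
Both functions are convex. With $\sigma=\lceil N/2\rceil$, we obtain
$$d(\ell)\ge d(N+1)+\sigma(\ell-N-1),\qquad b(\ell)\ge b(N-1)+\sigma(\ell-N+1).$$

Over an even number $T$ of slots, $T/2$ gaps of each type end. An unfinished gap of length $\ell$ has a cost quadratic in $\ell$, hence at least $\sigma\ell-O_N(1)$. All gap lengths add up to $NT$, apart from a constant due to the initial ages. Summing the inequalities shows that the total penalty is at least $TP_{N-1}$ minus a constant. ∎

## Appendix C: Proof of Theorem 3

In this appendix, implied constants may depend on $N$. Consider Definition 2 with schedule $j\in\{1,N-1\}$. For $j=1$, this is the myopic policy. Under both schedules, each channel is sensed within any $2N$ consecutive slots of a scan.

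**Step 1: One scan.** Every scan starts from the same belief list, under which all channels are bad with probability $1-O(\epsilon)$.

Say that a channel *deviates* if its state disagrees with the label of the slot. Regret occurs only when some channel deviates, and the scan then ends within $2N$ slots with probability at least $1/2$. In the absence of a deviation, one appears with probability at least $\epsilon$ per slot. Thus, from any configuration, the expected remaining regret is $O(1)$ and the expected remaining length is $O(1/\epsilon)$.

With probability $1-O(\epsilon)$, all channels start bad, and the first slip has no companion in its own slot or the next $2N$ slots. On this event, the slipping channel is uniform, and the slot has either parity with probability $1/2+O(\epsilon)$.

The regret caused by a slip depends only on the channel's rank and the parity of the slot. Counting pairs of a channel and a slip time, as in (3), shows that its average over ranks and parities is $P_j/N$. Therefore,
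$$\mathbb E[\text{regret of a scan}]=\frac{P_j}{N}+O(\epsilon),\qquad \mathbb E[\text{length of a scan}]=\frac1{N\epsilon}+O(1).\tag{8}$$

The sorted belief list at the exit is within $O(\epsilon)$ of $(1,0,\dots,0)$ or $(1,\dots,1,0)$. By (2), the values of $h$ at these two words differ by $O(\epsilon)$. Define
$$B_j=\mathbb E\bigl[\text{regret}-g\cdot\text{length}+h(\text{exit list})-h(\text{entry list})\bigr].$$
Optional stopping in (1) gives $B_1=0$. Using (8) and $g=O(\epsilon)$, we get
$$B_{N-1}=\frac{P_{N-1}-P_1}{N}+O(\epsilon)=-\frac{(N-2)(N-3)}{4N}+O(\epsilon).$$

**Step 2: Frequency of scans.** Suppose that no slip occurred in the last $5N$ slots, which has probability $1-O(\epsilon)$. We claim that the policy is scanning exactly when all channels have the same state.

If they have the same state, a correctly labeled scan continues and a wrongly labeled scan ends at once. The list rule then starts a correctly labeled scan within $2N+1$ slots. If their states differ, every scan ends within $2N$ slots, and the entry pattern cannot occur entirely inside this interval. This proves the claim.

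The fraction of time spent scanning is thus $2^{1-N}+O(\epsilon)$. By (8) and Wald's identity, scans start at rate $N2^{1-N}\epsilon+O(\epsilon^2)$.

Outside scans, (1) holds in every slot. Telescoping shows that the average regret is $g$ plus $B_{N-1}$ times this rate. This gives the theorem. ∎

## Appendix D: Proof of Lemma 4

Divide time into blocks of length $m=n+2k-3$, where $n\ge2$ is chosen below. Follow the list rule. At the end of a block, apply the given permutation if its observations were
$$\text{good}^n,\ (\text{bad},\text{good})^{k-2},\ \text{bad}.$$
Every belief lies in $[\beta,\alpha]$. Hence, this pattern has conditional probability at least $\min\{\beta,1-\alpha\}^m$ in each block.

The initial good observations involve only the two end channels. The rotations and the final observation involve $k-2$ further channels. Just before the permutation, the first $k$ beliefs are therefore exactly those of $\omega^{(k)}$.

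The other channels were not sensed in the block. Those that have ever been sensed have distinct ages exceeding $n$, and the rest have belief $\pi$. Consequently,
$$\sum_{i>k}|\omega_i-\pi|\le r^n/\delta.$$

Write each of these beliefs as a mixture of $*$ and a known entry, the latter having probability at most $3|\omega_i-\pi|$. By Lemma 1, replacing them all by $\pi$ changes $h$ by $O_k(r^n/\delta)$, both before and after the permutation. Choose $n$, independently of $N$, so that each error is at most $\zeta/4$.

Each application of the permutation now lowers $h$ by at least $\zeta/2$. Since (1) also holds for unsorted lists, telescoping bounds the average regret by
$$g-\frac{\zeta}{2m}\min\{\beta,1-\alpha\}^m.\qquad∎$$

## Appendix E: Proof of Proposition 6

Write $\approx$ for equality up to $O(\delta+(2/3)^N)$. Only finitely many types of words occur below, each with a bounded number of known entries. By Lemma 1, $h$ is uniformly bounded on them, so $*$ may be treated as an equal mixture of $0$ and $1$.

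For a short word $B$, let $\widetilde B$ be its reversal with known entries complemented. For short words $A,B$, define
$$u(A,B)=h(A,*,\dots,*,\widetilde B,0),\qquad f(A,B)=u(1A,B).$$
Trailing stars in $A$ or $B$ can be dropped. For the words considered, $c=0$ if the first entry is $1$, and $c\approx1$ if it is $0$. Applying (2) for one step, and for one rotation, gives
$$f(A,B)\approx f(B,A),\qquad 2u(*A,B)\approx f(A,B)+1+u(A,1B).\tag{9}$$

**Step 1: A balance equation.** Let $s=(1,A,*,\dots,*,\widetilde B,0)$, where $A$ and $B$ are words over $\{1,*\}$. Then $s^{++}=s$.

For a known channel $i$, let $x_i$ be its entry in $s$. Let $D_i(s)$ be the change in $h$ when that entry is erased, and define $D_i(s^+)$ likewise. Expanding the Poisson equation of Appendix A at $s$ and at $s^+$ gives
$$g=h(s^+)-h(s)+\sum_ie_{x_i}D_i(s^+)+O(\delta^2),$$
$$g=h(s)-h(s^+)+\sum_ie_{1-x_i}D_i(s)+O(\delta^2).$$

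We also have $D_i(s)=D_i(s^+)+O(\delta)$. Indeed, if channel $i$ is not first in $s$, apply (2) to $s$ with and without its erasure. If it is first, do the same with $s^+$.

Adding the two equations yields $2\sum_iD_i(s)\approx\gamma$, where $\gamma=4g/(e_0+e_1)$ does not depend on $s$. Evaluating the two end channels by (9), we obtain
$$\gamma\approx2+u(A,1B)+u(B,1A)-2f(A,B)+2\sum_{(A',B')}\bigl(f(A',B')-f(A,B)\bigr).\tag{10}$$
The sum runs over the ways of replacing one symbol $1$ of $A$ or $B$ by $*$.

**Step 2: Five instances.** Subtract a constant from $h$ so that $f(1,\emptyset)=0$. Write $1^j$ for a word of $j$ ones, and put
$$\psi_j=f(1^j,\emptyset),\quad u_j=u(\emptyset,1^j),\quad\chi=f(1,1),$$
$$\eta=f({*}1,\emptyset),\qquad\theta=u(\emptyset,1{*}1)-u_2.$$
By (9),
$$2u_j\approx1+\psi_j+u_{j+1},\qquad 2u({*}1,1)\approx1+\chi+\psi_2.$$
Equation (10), at the five indicated pairs $(A,B)$, reads
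$$\begin{aligned}
(\emptyset,\emptyset):&\quad\gamma\approx2+2u_1-2\psi_0,\\
(1,\emptyset):&\quad\gamma\approx2+u_2+2\psi_0,\\
(1,1):&\quad\gamma\approx2+2\psi_2-6\chi,\\
(11,\emptyset):&\quad\gamma\approx2+\chi+u_3+2\eta-6\psi_2,\\
({*}1,\emptyset):&\quad\gamma\approx\tfrac52+\tfrac12(\chi+\psi_2)+u_2+\theta+2\psi_0-4\eta.
\end{aligned}$$

Since $2u_1\approx1+u_2$, the first two lines give $\psi_0\approx1/4$ and $\gamma\approx5/2+u_2$. Hence, $u_3\approx2\gamma-6-\psi_2$, and the fourth line becomes
$$\gamma\approx4-\chi+7\psi_2-2\eta.$$
Comparing this with the third line gives $5(\chi+\psi_2)\approx2\eta-2$. The fifth line gives $\chi+\psi_2\approx8\eta-2\theta-1$. Therefore,
$$38\eta-10\theta\approx3.\tag{11}$$

**Step 3: The two exchanges.** By (2), exchanging entries $3,4$ of $\omega^{(3)}$ changes $h$ by
$$\approx h(1,1,*,1,*,\dots,*)-h(1,1,1,*,\dots,*)\approx u(\emptyset,1{*}1)-u_2=\theta.$$

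By (4), exchanging entries $1,2$ changes $h$ by exactly $r\beta\kappa$, where
$$\kappa\approx h(0,1,1,*,\dots,*)-h(1,0,1,*,\dots,*)\approx1-u(\emptyset,01).$$
Multi-affinity and (9) give
$$u(\emptyset,01)\approx2u(\emptyset,{*}1)-u_2\approx1+\eta+\theta.$$
With (11), it follows that
$$\kappa\approx-(\eta+\theta)\approx-\frac{3+48\theta}{38}.$$

Choose $N_0$ large and $\delta_2$ small enough that the errors in both final estimates are below $1/64$. If $\theta\le-1/32$, exchanging entries $3,4$ lowers $h$ by at least $1/64$. Otherwise, $\kappa<-3/76+1/64<-1/64$, and exchanging entries $1,2$ lowers $h$ by at least $r\beta/64$. ∎

## Appendix F: Proof of Proposition 9

Let $H_n(\omega)$ be the expected number of bad observations in $n$ slots under the list rule, discounted by $\lambda\in(0,1]$. It is multi-affine. Let $\kappa_j^n$ be its exchange coefficients, as in (4). Put
$$\sigma_j=\min\{2(j-1),\,2(N-j)-1\}.$$
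We prove by induction on $n$ that $0\le\kappa_j^n(z)\le r^{\sigma_j}$ for every non-increasing list $z$. This is trivial for $n=0$.

For $j\ge2$, conditioning on the first observation gives
$$\kappa_j^{n+1}(z)=\lambda r\bigl[z_1\kappa_{N-j}^n(z')+(1-z_1)\kappa_{N-j+1}^n(z'')\bigr],$$
where the updated lists $z'$ and $z''$ are non-increasing. The claim follows because $\sigma_j=1+\min\{\sigma_{N-j},\sigma_{N-j+1}\}$.

For $j=1$, put $y=(\tau z_{N-2},\dots,\tau z_1)$. Moving $\alpha$ through $y$ by adjacent exchanges gives
$$\kappa_1^{n+1}(z)=1+\lambda\bigl[H_n(\alpha,y,\beta)-H_n(y,\alpha,\beta)\bigr]=1-\lambda\sum_{i=1}^{N-2}(\alpha-y_i)\,\kappa_i^n(y_{-i},\beta),$$
where $y_{-i}$ omits $y_i$. Each list $(y_{-i},\beta)$ is non-increasing, and $0\le\alpha-y_i\le r$. The sum therefore lies between $0$ and
$$r\sum_{i=1}^{N-2}r^{\sigma_i}\le\frac{r(1+r^3)}{1-r^2}\le1.$$
This completes the induction.

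Sensing any channel and then acting myopically is the list rule applied to the sorted list with that channel moved to the front. By (4) and $\kappa_j^n\ge0$, moving it back to its sorted position cannot increase $H_n$. Backward induction proves optimality for every finite horizon. The infinite-horizon statements follow by taking limits. ∎

## References

[1] A. M. Bedewy, Y. Sun, S. Kompella, and N. B. Shroff, "Optimal sampling and scheduling for timely status updates in multi-source networks," arXiv:2001.09863, 2020.

[2] Q. Zhao, B. Krishnamachari, and K. Liu, "On myopic sensing for multi-channel opportunistic access: Structure, optimality, and performance," *IEEE Trans. Wireless Commun.*, 2008. arXiv:0712.0035.

[3] S. H. A. Ahmad, M. Liu, T. Javidi, Q. Zhao, and B. Krishnamachari, "Optimality of myopic sensing in multichannel opportunistic access," *IEEE Trans. Inf. Theory*, 2009. arXiv:0811.0637.

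[4] W. Dai, Y. Gai, B. Krishnamachari, and Q. Zhao, "The non-Bayesian restless multi-armed bandit: A case of near-logarithmic regret," arXiv:1011.4752, 2010.

[5] Y. Liu, M. Liu, and S. H. A. Ahmad, "Sufficient conditions on the optimality of myopic sensing in opportunistic channel access: A unifying framework," arXiv:1309.3692, 2013.

[6] Y. Ouyang and D. Teneketzis, "On the optimality of myopic sensing in multi-state channels," arXiv:1305.6993, 2013.

[7] K. Liu and Q. Zhao, "Indexability of restless bandit problems and optimality of Whittle index for dynamic multichannel access," *IEEE Trans. Inf. Theory*, 2010.

[8] K. Wang and L. Chen, "On the optimality of myopic sensing in multi-channel opportunistic access: The case of sensing multiple channels," arXiv:1103.1784, 2011.

[9] Y. Sun, E. Uysal-Biyikoglu, and S. Kompella, "Age-optimal updates of multiple information flows," in *Proc. IEEE INFOCOM Workshops*, 2018.

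[10] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press, 2009.
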